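\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cL{{\mathcal L}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title[Difference quotients and norm continuity]{Difference quotients and the norm continuity problem for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chill and Tomilov which turns a bounded function, whose Laplace transform has a bounded extension across the imaginary axis, into a shift semigroup with controlled resolvent decay on vertical lines. The Banach space is given by an explicit weighted supremum norm, and the estimates come from two applications of the maximum principle. We also a) recover their counterexamples to the norm continuity problem, and b) show that the logarithmic factor in their theorem cannot be removed.
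\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a bounded $C_0$-semigroup $(T(t))_{t\geq0}$ on a Banach space. If the semigroup is continuous in the operator norm for $t>0$, then the Riemann-Lebesgue lemma gives
\begin{equation}\label{res}
\lim_{|\beta|\to\infty}\|R(2+i\beta,A)\|=0 .
\end{equation}
The norm continuity problem, which goes back to Pazy, asks about the converse. The converse holds in Hilbert spaces \cite{Yo92}, \cite{EE94}, and for positive semigroups on $L^p$ spaces \cite{GW99}. M\'atrai \cite{Ma08} showed that it fails in general.

Chill and Tomilov \cite{CT09} found a general source of counterexamples. Their main result, \cite[Theorem 4.2]{CT09}, starts from a function $f\in L^\infty(\R_+)$ whose Laplace transform is bounded and analytic in a domain reaching into the left half-plane. It produces a semigroup which inherits the discontinuities of $f$, and whose resolvent decays at a rate determined by the domain. Their proof builds the unit ball of a space as a weak$^*$ closed hull of all normalized products of resolvents applied to $f$. These products are bounded by an induction on the number of factors, which rests on a contour integral formula and the two constants theorem. The semigroup is then obtained through a predual of the space and the Hille-Yosida theorem.

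In this article we prove the same theorem by writing down the norm. It is
$$
\|u\|=\sup_{t,\lambda}\,w(\lambda)\,|\widehat{u_t}(\lambda)| ,
$$
where $u_t=u(t+\cdot)$ and $w$ is a $1$-Lipschitz weight. The shifts are contractions by definition. The resolvent at $\mu$ acts on Laplace transforms as a difference quotient, and the Lipschitz property of $w$ shows at once that its norm is at most $15/w(\mu)$. Thus products of resolvents never have to be estimated, and neither a predual nor a generation theorem is needed. What is left is to check that $f$ has finite norm. We do this with one explicit multiplier, in place of harmonic measure.

Several ingredients have been used before. Shift semigroups on spaces defined by weighted bounds for Laplace transforms, with the resolvent computed as a difference quotient, appear in the work of Borichev and Tomilov \cite[Section 4]{BT10}, and later in \cite{BBT16}, \cite{DS19}, \cite{CNV25}. Those papers deal with the decay of orbits, and the resolvent is allowed to grow. What makes the resolvent decay here is the choice of a Lipschitz weight together with the supremum over all translates. The factor $1+z^2$ in Lemma \ref{disc} is a classical device, see \cite{Ne80} and \cite[Lemma 4.6.6]{ABHN01}. This factor, and the idea of cutting the domain at the abscissa $1/\log d$, occur in \cite[Lemmas 4.12 and 4.13]{CT09}. We do not rely on any result of these papers.

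In the second section we fix notation. The third section contains the statement and the complete proof of the theorem. In the fourth section we deduce the counterexamples of \cite{CT09} and show that the resolvent estimate is optimal, which answers a question raised there.

\section{Homomorphisms $L^1(\R_+)\to\cL(X)$ and translates}

All spaces are complex, $\C_+$ is the open right half-plane, and $B(\mu,r)$ is the open disc with centre $\mu$ and radius $r$. We put $e_\lambda(t):=e^{-\lambda t}$. A bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, with generator $A$, {\em represents} the algebra homomorphism
$$
T:L^1(\R_+)\to\cL(X),\qquad (Tg)x=\int_0^\infty g(t)T(t)x\;dt ,
$$
and $Te_\mu=R(\mu,A)$ for $\mu\in\C_+$. The homomorphism is called {\em Riemann-Lebesgue} when \eqref{res} holds. Its adjoint $T^*$ maps $\cL(X)^*$ into $L^\infty(\R_+)$.

For $g\in L^1(\R_+)$, $u\in L^\infty(\R_+)$, $t\ge0$ and $\lambda\in\C_+$ we write
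\begin{gather*}
\langle g,u\rangle:=\int_0^\infty g(s)u(s)\;ds,\qquad \hat u(\lambda):=\langle e_\lambda,u\rangle,\\
u_t:=u(t+\cdot),\qquad (g\circledast u)(t):=\langle g,u_t\rangle .
\end{gather*}
Let $\tau_tg$ be the translate of $g$ to the right by $t$, extended by zero. It depends continuously on $t$ in $L^1(\R_+)$, so the function $(g\circledast u)(t)=\langle\tau_tg,u\rangle$ is continuous. The definitions and Fubini's theorem give, for $h\in L^1(\R_+)$,
\begin{equation}\label{ids}
(g\circledast u)_t=g\circledast u_t=(\tau_tg)\circledast u,\qquad
\langle h,g\circledast u\rangle=\langle h*g,u\rangle .
\end{equation}
Since $(ne_n)_{n\ge1}$ is an approximate identity in $L^1(\R_+)$, it follows that
\begin{equation}\label{approx}
ne_n\circledast u\to u\quad\text{weak$^*$ in }L^\infty(\R_+).
\end{equation}
Finally, if $\hat u$ extends analytically to a domain containing $\C_+$, then so does every $\widehat{u_t}$, by the formula
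\begin{equation}\label{translate}
\widehat{u_t}(\lambda)=e^{\lambda t}\hat u(\lambda)-\int_0^te^{\lambda(t-s)}u(s)\;ds .
\end{equation}
This expression is jointly continuous in $(t,\lambda)$. For $\lambda\in\C_+$ it equals $(e_\lambda\circledast u)(t)$, and its modulus is then at most $\|u\|_\infty/\Re\lambda$.

\section{Construction of Riemann-Lebesgue homomorphisms}

For a positive function $\varphi\in C(\R_+)$ and for $\beta\in\R$ we put
$$
\Sigma_\varphi:=\{\lambda\in\C:\Re\lambda>-\varphi(|\Im\lambda|)\},\quad
\lambda_\beta:=2+i\beta,\quad d_\beta:={\rm dist}\,(\lambda_\beta,\partial\Sigma_\varphi).
$$
Then $2<d_\beta\le d_0+|\beta|$ and $B(\lambda_\beta,d_\beta)\subset\Sigma_\varphi$. The following is \cite[Theorem 4.2]{CT09}.

\begin{theorem}[Chill, Tomilov]\label{main}
Let $\varphi\in C(\R_+)$ with $\inf\varphi>0$, and let $f\in L^\infty(\R_+)$. Suppose that $\hat f$ has a bounded analytic extension to $\Sigma_\varphi$. Then there is a left-shift invariant Banach space $X$, continuously embedded in $L^\infty(\R_+)$, with the following properties.
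\begin{itemize}
\item[(i)] The left shifts form a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$.
\item[(ii)] Its generator $A$ satisfies
$$
\|R(\lambda_\beta,A)\|\le C\,\frac{\log d_\beta}{d_\beta}\quad\text{for every }\beta\in\R .
$$
\item[(iii)] The homomorphism $T$ which it represents satisfies $f\in{\rm range}\,T^*$.
\item[(iv)] $X$ lies in the weak$^*$ closure of $L^1(\R_+)\circledast f$ in $L^\infty(\R_+)$.
\end{itemize}
Suppose moreover that $\lambda\mapsto e_\lambda\circledast f$ extends to an analytic function $E:\Sigma_\varphi\to L^\infty(\R_+)$ and that, for some $r\in(0,1)$,
\begin{equation}\label{extra}
\sup_{\lambda\in B(\lambda_\beta,rd_\beta)}\|E(\lambda)\|_\infty\le\frac{C}{d_\beta}\quad\text{for every }\beta\in\R .
\end{equation}
Then $X$ can be chosen so that, in addition, $\|R(\lambda_\beta,A)\|\le C'/d_\beta$ for every $\beta\in\R$.
\end{theorem}

Both assertions will follow from one construction, applied with two choices of radii $\rho_\beta$.

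\begin{proposition}\label{model}
Let $(\rho_\beta)_{\beta\in\R}$ be positive numbers with $\sup_\beta(\rho_\beta-|\beta|)<\infty$, and let $\Omega:=\C_+\cup\bigcup_\beta B(\lambda_\beta,\rho_\beta)$. Let $f\in L^\infty(\R_+)$ be such that $\hat f$ extends analytically to $\Omega$ and
\begin{equation}\label{hyp}
N(f):=\sup\big\{\rho_\beta\,|\widehat{f_t}(\lambda)| : t\ge0,\ \beta\in\R,\ \lambda\in B(\lambda_\beta,\rho_\beta)\big\}<\infty .
\end{equation}
Then there is a left-shift invariant Banach space $X\hookrightarrow L^\infty(\R_+)$ with the properties {\rm (i), (iii), (iv)}, on which the shifts are contractions and
$$
\|R(\lambda_\beta,A)\|\le 15/\rho_\beta\quad\text{for every }\beta\in\R .
$$
\end{proposition}

\begin{proof}
{\em The norm.} Put
$$
w(\lambda):=\max\Big\{\Re\lambda,\ \sup_{\beta\in\R}\big(\rho_\beta-|\lambda-\lambda_\beta|\big)\Big\},\quad\lambda\in\C .
$$
This is a supremum of $1$-Lipschitz functions which is finite at $\lambda=2$. Hence $w$ is finite and $1$-Lipschitz. The connected open set $\Omega$ equals $\{w>0\}$, and $w(\lambda_\beta)\ge\rho_\beta$. Let $Y$ consist of those $u\in L^\infty(\R_+)$ for which $\hat u$ extends analytically to $\Omega$ and
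$$
\|u\|_Y:=\sup_{t\ge0,\ \lambda\in\Omega}w(\lambda)\,|\widehat{u_t}(\lambda)|<\infty .
$$
Each term in the definition of $w$, multiplied by $|\widehat{f_t}(\lambda)|$, is at most $\max\{\|f\|_\infty,N(f)\}$. Therefore $f\in Y$.

Since $w(n)\ge n$, we have $\|ne_n\circledast u\|_\infty\le\|u\|_Y$, and so $\|u\|_\infty\le\|u\|_Y$ by \eqref{approx}. A Cauchy sequence $(u^k)$ in $Y$ thus has a limit $u$ in $L^\infty(\R_+)$, and for each $t$ the functions $\widehat{u^k_t}$ converge locally uniformly on $\Omega$ to an analytic extension of $\widehat{u_t}$. Passing to the limit in the Cauchy condition gives $\|u^k-u\|_Y\to0$. So $Y$ is a Banach space.

For $u\in Y$, $t\geq 0$ and $g\in L^1(\R_+)$ we have
\begin{equation}\label{module}
\|u_t\|_Y\le\|u\|_Y,\qquad \|g\circledast u\|_Y\le\|g\|_{L^1}\|u\|_Y .
\end{equation}
The first inequality is clear. For the second, the Laplace transform of $(g\circledast u)_t$ is $\int_0^\infty g(s)\widehat{u_{t+s}}(\lambda)\,ds$. The integrand is dominated by $|g(s)|\,\|u\|_Y/w(\lambda)$ on $\Omega$, which gives both the analytic extension and the bound.

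\smallskip
{\em The semigroup.} Let $X$ be the closure of $L^1(\R_+)\circledast f$ in $Y$. Convergence in $Y$ implies uniform convergence. Hence (iv) holds, $X$ consists of continuous functions, and point evaluations have norm at most $1$ on $X$. By \eqref{ids} and \eqref{module}, the shifts $T(t)u:=u_t$ are contractions on $X$, and
$$
\|T(t)(g\circledast f)-g\circledast f\|_Y\le\|\tau_tg-g\|_{L^1}\|f\|_Y\to0\quad\text{as }t\to0 .
$$
By density, this proves (i). Evaluating at points, we see that $(Tg)u=g\circledast u$ for $u\in X$. In particular,
$$
|\langle g,ne_n\circledast f\rangle|=\big|\big((Tg)(ne_n\circledast f)\big)(0)\big|\le\|Tg\|\,\|f\|_Y ,
$$
and \eqref{approx} yields $|\langle g,f\rangle|\le\|Tg\|\,\|f\|_Y$. So $Tg\mapsto\langle g,f\rangle$ is a well-defined bounded functional on ${\rm range}\,T$. Any Hahn-Banach extension $\xi\in\cL(X)^*$ satisfies $T^*\xi=f$, which proves (iii).

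\smallskip
{\em The resolvent.} Fix $\mu\in\C_+$, $t\ge0$ and $u\in X$ with $\|u\|_Y\le1$, and put $m:=w(\mu)$. By \eqref{ids} and the identity $e_\lambda*e_\mu=(e_\lambda-e_\mu)/(\mu-\lambda)$, the Laplace transform of $(R(\mu,A)u)_t=e_\mu\circledast u_t$ is the difference quotient
$$
Q(\lambda)=\frac{\widehat{u_t}(\lambda)-\widehat{u_t}(\mu)}{\mu-\lambda},
$$
which is analytic on $\Omega$. If $\lambda\in\Omega$ and $|\lambda-\mu|\ge m/2$, then $w(\lambda)\le m+|\lambda-\mu|$ gives
$$
w(\lambda)|Q(\lambda)|\le\frac{1+w(\lambda)/m}{|\lambda-\mu|}\le\frac{2}{|\lambda-\mu|}+\frac1m\le\frac5m .
$$
On the disc $|\lambda-\mu|\le m/2$ we have $m/2\le w\le3m/2$. Hence this disc lies in $\Omega$, and $|Q|\le10/m^2$ on its boundary. By the maximum principle the same bound holds inside, so that $w|Q|\le15/m$ there. We conclude that $\|R(\mu,A)\|\le15/w(\mu)$, and it remains to take $\mu=\lambda_\beta$.
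\end{proof}

The logarithm in Theorem \ref{main} comes from the following scalar estimate.

\begin{lemma}\label{disc}
Let $d\ge e^2$ and $K\ge0$. Let $F$ be analytic in a neighbourhood of the closed unit disc, and suppose that for $|z|\le1$ and $x=\Re z$,
$$
|F(z)|\le\frac{K}{d\,x}\quad\text{if }x>0,\qquad |F(z)|\le\frac{K}{|x|}\quad\text{if }x<0 .
$$
Then $|F(z)|\le3e^6K\,\dfrac{\log d}{d}$ whenever $|z|\le\dfrac1{\log d}$.
\end{lemma}

\begin{proof}
Put $L:=\log d\ge2$ and consider
$$
G(z):=(1+z^2)\,e^{L(2z+z^2)}F(z)\quad\text{on}\quad D:=\{z:|z|\le1,\ \Re z\le1/L\}.
$$
On the unit circle, $|1+z^2|=2|x|$ and $\Re(2z+z^2)=2x(1+x)-1$. At the points of $\partial D$ with $x<0$ we therefore have $|G|\le2Ke^{-L}=2K/d$. At the points of $\partial D$ with $x>0$ we have $\Re(2z+z^2)\le2x+x^2\le3/L$, and also $|1+z^2|\le2Lx$, both on the two arcs and on the chord $x=1/L$. So $|G|\le2e^3KL/d$ at these points. As $G(\pm i)=0$, the maximum principle gives $|G|\le2e^3KL/d$ on $D$.

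If $|z|\le1/L$, then $z\in D$, $|1+z^2|\ge3/4$ and $|L(2z+z^2)|\le3$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\rho_\beta:=d_\beta/(6\log d_\beta)$. Since $\rho_\beta\le d_\beta\le d_0+|\beta|$, these radii are admissible in Proposition \ref{model}, and $\Omega\subset\Sigma_\varphi$. So the first assertion follows once we have checked \eqref{hyp}. Fix $t\geq0$ and $\beta\in\R$, and write $d=d_\beta$, $\rho=\rho_\beta$.

If $\rho\le1$, then $\Re\lambda>1$ on $B(\lambda_\beta,\rho)$, so that $\rho\,|\widehat{f_t}|\le\|f\|_\infty$ there.

Let $\rho>1$. Then $d>6\log d>6\log2>4$, and hence $d>6\log4>e^2$. The closed disc with centre $i\beta$ and radius $d/2$ lies in $B(\lambda_\beta,d)\subset\Sigma_\varphi$. With $M:=\sup_{\Sigma_\varphi}|\hat f|$, formula \eqref{translate} gives
$$
|\widehat{f_t}(\lambda)|\le M+\frac{\|f\|_\infty}{|\Re\lambda|}\quad\text{for }\lambda\in\Sigma_\varphi,\ \Re\lambda<0 ,
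$$
while $|\widehat{f_t}(\lambda)|\le\|f\|_\infty/\Re\lambda$ on $\C_+$. Thus Lemma \ref{disc} applies to $F(z):=\widehat{f_t}(i\beta+\frac d2z)$ with $K:=M+2\|f\|_\infty$. It shows that $\rho\,|\widehat{f_t}|\le e^6K/2$ on $B(i\beta,3\rho)$. This disc contains $B(\lambda_\beta,\rho)$ because $\rho>1$, and \eqref{hyp} is proved.

For the second assertion we apply Proposition \ref{model} with $\rho_\beta:=rd_\beta$. For compactly supported $g\in L^1(\R_+)$, the functions $\langle g,E(\lambda)\rangle$ and $\int_0^\infty g(t)\widehat{f_t}(\lambda)\,dt$ are analytic on $\Sigma_\varphi$ and agree on $\C_+$, hence everywhere. So $E(\lambda)$ coincides almost everywhere with the continuous function $t\mapsto\widehat{f_t}(\lambda)$, and \eqref{hyp} is a restatement of \eqref{extra}.
\end{proof}

\begin{remark}
The proof gives slightly more than was stated. The semigroup is contractive, the space $X$ is separable, and (iv) holds with the norm closure. One can take $C=90$ in (ii) and $C'=15/r$, for all $f$ and $\varphi$.
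\end{remark}

\section{The norm continuity problem}

We first deduce the two counterexamples of \cite[Theorems 5.2 and 5.3]{CT09}. The rate $h(|\beta|)/\log|\beta|$ in the second of them corresponds to $\psi=1+\log^+/h$ below.

\begin{theorem}\label{examples}
{\rm (a)} There is a $C_0$-semigroup of contractions with $T(1)=0$ and $\|R(\lambda_\beta,A)\|\le30/\log(2+|\beta|)$, $\beta\in\R$, which is norm-continuous at no point of $[0,1]$.

{\rm (b)} Let $\psi\in C(\R_+)$ be positive, with $\psi(s)=o(\log s)$ as $s\to\infty$. There is a $C_0$-semigroup of contractions with $\|R(\lambda_\beta,A)\|\le15/\psi(|\beta|)$, $\beta\in\R$, which is norm-continuous at no point of $\R_+$.
\end{theorem}

\begin{proof}
We begin with an observation: if $f=T^*\xi$ has a jump at $s>0$, then the semigroup is norm-continuous at no point of $[0,s]$. Otherwise the semigroup law would make it norm-continuous at $s$. For $g_\varepsilon:=\varepsilon^{-1}(1_{[s,s+\varepsilon]}-1_{[s-\varepsilon,s]})$ we would get $\langle g_\varepsilon,f\rangle=\xi(Tg_\varepsilon)\to0$ as $\varepsilon\to0$, whereas $\langle g_\varepsilon,f\rangle$ tends to the size of the jump.

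Next let $u=1_{[0,a]}$ with $a>0$. Each $u_t$ is the indicator function of an interval $[0,b]$ with $b\le a$, so $\widehat{u_t}$ is entire and
$$
|\widehat{u_t}(\lambda)|\le e^{a\rho_\beta}\min\{a,2/|\lambda|\}\quad\text{for }\lambda\in B(\lambda_\beta,\rho_\beta).
$$
Hence $N(1_{[0,a]})<\infty$ whenever $\beta\mapsto\rho_\beta$ is continuous and $\limsup_{|\beta|\to\infty}\rho_\beta/\log|\beta|<1/a$.

For (a), apply Proposition \ref{model} to $f=1_{[0,1]}$ and $\rho_\beta=\frac12\log(2+|\beta|)$. By (iv), all functions in $X$ vanish on $(1,\infty)$, so $T(1)=0$.

For (b), take $\rho_\beta=\psi(|\beta|)$ and
$$
f=\sum_{n\ge1}\frac{2^{-n}}{1+N(1_{[0,n]})}\,1_{[0,n]} .
$$
The series of the Laplace transforms of the translates converges locally uniformly on $\Omega$, and $N(f)\le1$. So Proposition \ref{model} applies, and $f$ jumps at every positive integer.
\end{proof}

In the discussion after \cite[Theorem 4.2]{CT09} it is left open whether \eqref{extra} follows from the other hypotheses. Our last example shows that it does not.

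\begin{theorem}\label{sharp}
Let $\varphi(\beta)=\log(e+\beta)$. There is $f\in L^\infty(\R_+)$ such that $\hat f$ is bounded and analytic on $\Sigma_\varphi$ and
\begin{equation}\label{lower}
\limsup_{\beta\to\infty}\frac{d_\beta}{\log d_\beta}\,|\hat f(\lambda_\beta)|>0 .
\end{equation}
For this $f$, condition \eqref{extra} fails, and no bounded $C_0$-semigroup with $f\in{\rm range}\,T^*$ satisfies $\|R(\lambda_\beta,A)\|=o(\log d_\beta/d_\beta)$ as $\beta\to\infty$.
\end{theorem}

\begin{proof}
For $n\ge2$ put $s_n:=2^{-n}$, and define $\beta_n>0$ by $\varphi(\beta_n)=n2^{n-1}$. Then $\beta_{n+1}\ge2\beta_n$. Let
$$
h_n(t):=e^{i\beta_nt}\,1_{(s_n/2,\,s_n]}(t),\qquad f:=\sum_{n\ge2}h_n .
$$
The function $f$ is bounded by $1$ and has compact support, so $\hat f$ is entire. Let $\lambda\in\Sigma_\varphi$ and $z:=\lambda-i\beta_n$. For $0\le t\le s_n$,
$$
|e^{-zt}|\le(e+|\Im\lambda|)^{s_n}\le(e+\beta_n)^{s_n}(1+|z|)^{s_n}\le e^{n/2}(1+s_n|z|).
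$$
Since $\widehat{h_n}(\lambda)=\int_{s_n/2}^{s_n}e^{-zt}\,dt$, we obtain
$$
|\widehat{h_n}(\lambda)|\le e^{n/2}(1+s_n|z|)\min\{s_n,2/|z|\}\le3\,(\sqrt e/2)^n .
$$
These bounds are summable, so $\hat f$ is bounded on $\Sigma_\varphi$.

Next, $\widehat{h_n}(\lambda_{\beta_n})=\int_{s_n/2}^{s_n}e^{-2t}\,dt\ge s_n/4$, while
$$
\sum_{k\ne n}|\widehat{h_k}(\lambda_{\beta_n})|\le\sum_{k\ne n}\frac2{|\beta_k-\beta_n|}\le\sum_{k\ne n}\frac4{\max\{\beta_k,\beta_n\}}\le\frac{4n}{\beta_n}=o(s_n).
$$
Because $\varphi$ is $1$-Lipschitz, $d_{\beta_n}\ge\varphi(\beta_n)/2=n2^{n-2}$. The function $x\mapsto(\log x)/x$ decreases for $x\ge e$, and so $(\log d_{\beta_n})/d_{\beta_n}=O(s_n)$. This proves \eqref{lower}.

The remaining claims follow from \eqref{lower}, because $|\hat f(\lambda_\beta)|\le\|e_{\lambda_\beta}\circledast f\|_\infty$, and because $f=T^*\xi$ implies $|\hat f(\lambda_\beta)|\le\|\xi\|\,\|R(\lambda_\beta,A)\|$.
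\end{proof}

\end{document}
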